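\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Lower semi-continuity for hyperquotient singularities]
{A direct proof of the lower semi-continuity conjecture for hyperquotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\age}{age}
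\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NVF}{NVF}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nakamura and Shibata that minimal log
discrepancies are lower semi-continuous on varieties with hyperquotient singularities.
The proof is a dimension count in a smooth space of twisted jets, based on a single
Jacobian determinant. It assumes no earlier case of the conjecture, and it does not use
inversion of adjunction, motivic integration, or arc spaces of singular schemes.
The same count recovers their criterion for precise inversion of adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal model program.
Ambro's lower semi-continuity (LSC) conjecture predicts that they cannot increase when the
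point specializes. It is one of the two local statements to which Shokurov \cite{Sho04}
reduced the termination of flips.

\begin{conj}[LSC conjecture, \cite{Amb99}]\label{conj:LSC}
For every log pair $(X,\fa)$ over an algebraically closed field of characteristic zero,
$x\mapsto\mld_x(X,\fa)$ is a lower semi-continuous function on the closed points of $X$.
\end{conj}

Earlier work established the following cases:
\begin{enumerate}
\item[(\ref{conj:LSC}.1)] $\dim X\le 3$, by Ambro \cite{Amb99}.
\item[(\ref{conj:LSC}.2)] Smooth varieties, by Ein, Musta\c{t}\u{a}, and Yasuda \cite{EMY03}.
\item[(\ref{conj:LSC}.3)] Normal local complete intersections, by Ein and Musta\c{t}\u{a} \cite{EM04}.
\item[(\ref{conj:LSC}.4)] Quotient singularities, by Nakamura \cite{Nak16}.
\item[(\ref{conj:LSC}.5)] Hyperquotient singularities, by Nakamura and Shibata, first in the
klt case \cite{NS22,NS25} and then in general \cite{NS26b}.
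\end{enumerate}

\noindent
Two recent preprints announce the whole conjecture. Landi's argument \cite{Lan26} uses crepant
resolutions by Artin stacks, motivic integration on such stacks, and canonical reduction of
stabilizers. Liu's preprint \cite{Liu26}, over $\mathbb{C}$, is known to us only through the
account in \cite{GNS26}. We use neither.

The purpose of this paper is to give an elementary proof of (\ref{conj:LSC}.5), in the full
generality of \cite[Theorem 1.3]{NS26b}. It includes (\ref{conj:LSC}.2)--(\ref{conj:LSC}.4).

\begin{thm}[$=$ Theorem \ref{thm:LSC}]\label{thm:intro}
Let $V=A/G$ be the quotient of a smooth variety by a finite group. Let $X\subset V$ be a
normal subvariety of codimension $c$ whose ideal is locally generated by $c$ elements.
Then Conjecture \ref{conj:LSC} holds for $(X,\fa)$, for every $\mathbb{R}$-ideal sheaf $\fa$ on $X$.
\end{thm}

Precise inversion of adjunction (PIA) can fail for $X\subset V$ \cite{NS26a}.
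The proof in \cite{NS26b} therefore selects cyclic subgroups of $G$ for which it holds.
This requires a characterization of virtually free actions by thin sets of arcs on singular
$k[t]$-schemes, followed by the proofs of PIA in \cite{NS22,NS25}. The problem is thereby
reduced to (\ref{conj:LSC}.4), which in turn rests on motivic integration over
Deligne--Mumford stacks.

Our proof omits all of these steps. Take a log resolution $\pi\colon B\to V$ on which the
strict transform $W$ of $X$ is a stratum. Given a stratum $S\subset W$ and a closed point
$x\in\pi(S)$, we need a point of $W$ over $x$ whose log discrepancy exceeds that of $S$ by at
most $\dim\pi(S)$. We take an irreducible family of arcs centered on $S$ and tangent to $W$ to
a high order $m$, lift it to twisted arcs on $A$, and cut its closure by the condition of
passing through $x$. This raises the codimension by at most $\dim\pi(S)$.

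The only danger is that the new generic arc is no longer centered on $W$. However, the family
contains an explicit arc $\beta$ through $x$ whose contact with the exceptional locus is bounded
independently of $m$, and we choose a component containing $\beta$. Its generic arc has high
contact with $X$ and bounded contact with the exceptional locus, so it must be centered on $W$.
Apart from basic facts on discrepancies and dimension, we only quote resolution of singularities,
the Chevalley--Shephard--Todd theorem, purity of the branch locus, and Abhyankar's lemma.

Several ingredients come from earlier work. Twisted arcs and their coordinates are due to Denef
and Loeser \cite{DL02}; see also \cite{Yas04}. The two estimates in Section \ref{section:arc} are
forms of the known relation between codimensions and log discrepancies
\cite{DL02,EMY03,ELM04}. We prove them by differentiation, in the spirit of \cite{dFD20}.
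Imposing high contact with the equations of $X$ goes back to \cite{EMY03,EM04}, and it is used
under a plt assumption in \cite{GNS26}. The passage from strata to closed points follows
\cite{Amb99}. Our contribution is the use of $\beta$ to keep the center on $W$, which makes
inversion of adjunction unnecessary.

Section \ref{section:pre} sets up the resolution, Section \ref{section:arc} proves the two
estimates, and Section \ref{section:LSC} proves Theorem \ref{thm:intro}.
Section \ref{section:PIA} is a supplement, not needed for Theorem \ref{thm:intro}. It derives
the other main result of \cite{NS26b}, the criterion for PIA, from the same estimates.

\section*{Notation}

\begin{itemize}
\item The ground field $k$ is algebraically closed of characteristic zero. Varieties are
integral, and quotients by finite groups are assumed to exist as varieties.
\item Points are scheme-theoretic unless they are called closed.
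\item A \textit{stratum} of a simple normal crossing (snc) divisor on $B$ is an irreducible
component of an intersection of some of its components. We count $B$ itself as a stratum.
\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{Log pairs}\label{subsection:pairs}
In a \textit{log pair} $(X,\fa)$, the variety $X$ is normal and $\mathbb{Q}$-Gorenstein, and
$\fa=\prod_i\fa_i^{\tau_i}$ is an \textit{$\mathbb{R}$-ideal sheaf}, that is, a finite formal
product of non-zero ideal sheaves with real exponents $\tau_i>0$. A prime divisor $E$ on a
normal birational model $X'\to X$ has log discrepancy
$a_E(X,\fa)=1+\ord_E K_{X'/X}-\ord_E\fa$. The infimum over all $E$ with center $x$ is
$\mld_x(X,\fa)$, a negative infimum being read as $-\infty$. This number is unchanged by
\'etale pull-back. It equals $-\infty$ exactly on the locus where the pair is not log canonical
(lc), and this locus is closed (see \cite[Section 2.3]{KM98}).

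Let $B$ be smooth of dimension $N$, and let $\Delta$ be an $\mathbb{R}$-divisor supported on an
snc divisor $D$. Let $\eta\in B$ have codimension $n$. \'Etale coordinates $y_1,\dots,y_N$ near
$\eta$ are \textit{adapted} if $y_1,\dots,y_n$ generate the maximal ideal of $\eta$ and include
an equation of each component of $D$ through $\eta$. Writing
$\Delta=\sum_{i\le n}\delta_i\dv(y_i)$ near $\eta$, we put
\[
\mu(\eta):=\codim\eta-\mult_\eta\Delta=\sum_{i\le n}(1-\delta_i).
\]
For a stratum $S$, we write $\mu(S)$ for the value at its generic point. If $n\ge1$, blowing up
$\eta$ gives a divisor with log discrepancy $\mu(\eta)$. Since $(B,\dv(y_1\cdots y_n))$ is lc
near $\eta$, every divisor $E$ whose center contains $\eta$ satisfies
\begin{equation}\label{eq:snc}
a_E(B,\Delta)\ge\sum_{i\le n}(1-\delta_i)\ord_E y_i.
\end{equation}
Thus, if $n\ge 1$ and all $\delta_i\le1$, then $\mu(\eta)$ is the least log discrepancy of a
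divisor with center $\overline{\{\eta\}}$.

\subsection{A resolution of the ambient space}

\begin{setup}\label{setup}
Let a group $G$ of order $d$ act on a smooth affine variety $A$ of dimension $N$, freely in
codimension one, with quotient $q\colon A\to V$. Let $X\subset V$ be a normal subvariety of
codimension $c<N$ with ideal $(f_1,\dots,f_c)$, and put $f:=f_1\cdots f_c$. Let
$\fa=\prod\fa_i^{\tau_i}$ be an $\mathbb{R}$-ideal sheaf on $X$, and lift it to
$\fb=\prod\fb_i^{\tau_i}$ on $V$. Fix an irreducible closed subset $Z\subset X$.
\end{setup}

We keep this setup from now on. At a smooth closed point of $X$, the maximal ideal of $V$ has
$N$ generators. Hence $V$ is smooth along $X_{\rm reg}$, the $f_j$ are part of a coordinate
system there, and $q$ is \'etale over $X_{\rm reg}$ by purity. So we can choose $h\in\cO(V)$
with $h|_X\ne0$ such that, over $\{h\ne0\}$, the variety $V$ is smooth, $q$ is \'etale,
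$\dv(f)$ is snc, and the $\fb_i$ are trivial. If $Z\neq X$, we also require $h|_Z=0$.

In characteristic zero, a variety with a divisor has a log resolution which is an isomorphism
over the snc locus \cite[Theorem 10.45]{Kol13}. We apply this after blowing up the $\fb_i$, and
also $Z$ if $Z\ne X$. We obtain a resolution $\pi\colon B\to V$ such that
\begin{itemize}
\item $\pi$ is an isomorphism over $\{h\ne0\}$, and the support $D$ of $\dv_B(fh)$ is snc;
\item $\fb_i\cO_B=\cO_B(-F_i)$ for divisors $F_i$;
\item if $Z\ne X$, then $\pi^{-1}(Z)$ is a union of components of $D$.
\end{itemize}
We apply the notation of Subsection \ref{subsection:pairs} to
\[
\Delta:=\dv_B(f)+\sum\tau_iF_i-K_{B/V}.
\]
The strict transform $W$ of $X$ is a stratum of $D$. It lies on exactly $c$ components
$H_1,\dots,H_c$, where $f_j$ vanishes on $H_j$, and these have coefficient one in $\Delta$.

\begin{lem}\label{lem:adj}
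\begin{enumerate}
\item $X$ is $\mathbb{Q}$-Gorenstein, and $(X,\fa)$ has the same log discrepancies as
$(W,\Delta_W)$, where $\Delta_W:=(\Delta-\sum H_j)|_W$.
\item If $(X,\fa)$ is lc, then the coefficients of $\Delta$ are at most one near $W$, and for
every closed point $x\in X$,
\[
\mld_x(X,\fa)=\min\{\mu(\eta)\mid\eta\in W,\ \pi(\eta)=x\}.
\]
\item There is an integer $\nu\ge1$ such that $h^\nu\in(f_1,\dots,f_c)\cO_B$ on $B\setminus W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\omega$ be a local generator of $\cO_V(rK_V)$, with $rK_V$ Cartier. The Poincar\'e
residue of $\omega/f^r$ generates $\cO_X(rK_X)$ on $X_{\rm reg}$, hence on $X$ by normality.
Taking the same residue on $B$ gives $K_{W/X}=(K_{B/V}-\dv_B(f)+\sum H_j)|_W$, which is the claim.

(2) This follows from (1) and Subsection \ref{subsection:pairs}, because $\mu(\eta)$ is the same
for $(B,\Delta)$ and for $(W,\Delta_W)$.

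(3) Since $\pi^{-1}(X)\subset W\cup\{h=0\}$, this is the Nullstellensatz.
\end{proof}

\section{Twisted arcs and log discrepancies}\label{section:arc}

In this section, we compute one Jacobian determinant and use it twice.

Fix a primitive $d$-th root of unity $\xi$, and put $t=s^d$. Let $\gamma\in G$ fix a closed point
$o\in A$. Choose local parameters $x_1,\dots,x_N\in\cO(A)$ at $o$ with
$\gamma^*x_i=\xi^{e_i}x_i$ and $0\le e_i<d$, and put $\age(\gamma):=\sum e_i/d$. Let $U\subset A$
be the $\gamma$-stable open set on which the $x_i$ are \'etale coordinates. The fixed locus
$U^\gamma$ is smooth, with the $x_i$ for which $e_i=0$ as \'etale coordinates.

\begin{defi}
A \textit{$\gamma$-arc} over a field $K\supset k$ is a $k$-morphism
$\alpha\colon\Spec K[[s]]\to U$ with $\alpha(\xi s)=\gamma\alpha(s)$. Its coordinates have the form
\[
x_i(\alpha)=s^{e_i}u_i,\qquad u_i=\sum_{j\ge0}u_{ij}t^j\in K[[t]].
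\]
For $\ell\ge1$, its \textit{$\ell$-jet} consists of $\alpha(0)\in U^\gamma(K)$ and the $u_{ij}$
with $j<\ell$.
\end{defi}

By \'etaleness, $\alpha(0)$ and the $u_{ij}$ determine $\alpha$, and the only constraint on them
is that $u_{i0}=x_i(\alpha(0))$ when $e_i=0$. So the $\ell$-jets form a smooth scheme $J_\ell$ of
pure dimension $N\ell$, the product of $U^\gamma$ and an affine space, with \'etale coordinates
$u_{ij}$. Let $\rho\colon J_\ell\to V$ be the morphism $\alpha\mapsto q(\alpha(0))$.

For $g\in\cO(V)$ we have $g(\alpha)\in K[[t]]$, and we put $\ord_\alpha g:=\ord_t g(\alpha)$.
This extends to ideals and $\mathbb{R}$-ideals as usual. The first $\ell$ coefficients of
$g(\alpha)$ are regular functions on $J_\ell$. Hence, if the $\ell$-jet of $\beta$ lies in the
closure of that of $\alpha$, then
\begin{equation}\label{eq:sp}
\ord_\beta g\ge\min\{\ord_\alpha g,\ \ell\}.
\end{equation}
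If $(fh)(\alpha)\ne0$, then $q\circ\alpha$ lifts uniquely to a morphism $\Spec K[[t]]\to B$.
We call the image of the closed point the \textit{center} of $\alpha$, and we use this lift to
define $\ord_\alpha$ for functions on $B$ and for divisors supported on $D$.

A derivation $\partial\in\Der_k(K)$ acts on $K((s))$ coefficientwise. It never lowers the order
of a series. Below, $u=(u_i)$ and $y=(y_i)$ are column vectors.

\begin{lem}\label{lem:jac}
Let $\alpha$ be a $\gamma$-arc over $K$ with $(fh)(\alpha)\ne0$, and let $y_1,\dots,y_N$ be
\'etale coordinates on $B$ near its center. There is a matrix $M\in\mathrm{GL}_N(K((t)))$ such
that $\partial(y(\alpha))=M\,\partial u$ for all $\partial\in\Der_k(K)$, and
\[
\ord_t\det M=\age(\gamma)-\ord_\alpha K_{B/V}.
\]
\end{lem}

\begin{proof}
The $y_i$ are invariant rational functions on $U$, regular at the generic point of $\alpha$. Put
$M_{ij}:=s^{e_j}\frac{\partial y_i}{\partial x_j}(\alpha)$. These entries are invariant under
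$s\mapsto\xi s$, and the first identity is the chain rule. As $q$ is \'etale in codimension one,
a local generator of $\cO_V(rK_V)$ pulls back to a unit times
$(\mathrm{d}x_1\wedge\dots\wedge\mathrm{d}x_N)^r$. On $B$ it is
$g\,(\mathrm{d}y_1\wedge\dots\wedge\mathrm{d}y_N)^r$ with $\dv(g)=rK_{B/V}$. So
$\det(\partial y_i/\partial x_j)$ has $t$-order $-\ord_\alpha K_{B/V}$ along $\alpha$.
\end{proof}

Let $C\subset J_\ell$ be an irreducible closed subset. Its \textit{generic arc} is the
$\gamma$-arc whose $\ell$-jet is the generic point of $C$ and whose higher coefficients are
independent variables. It is defined over $k(C)(u_{ij}\mid j\ge\ell)$. We write $\ord_C$ for the
order along this arc.

The first estimate bounds the minimal log discrepancy by a codimension.

\begin{prop}\label{prop:upper}
Suppose that $(X,\fa)$ is lc. Let $x\in X$ be a closed point, and let $C\subset J_\ell$ be an
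irreducible closed subset with $\rho(C)=\{x\}$. If $\ord_C f_j>\nu\ord_C h$ for all $j$, then
\[
\mld_x(X,\fa)\le\codim C+\age(\gamma)-\ord_C(f\fb).
\]
\end{prop}

\begin{proof}
Let $\alpha$ be the generic arc of $C$, and $K$ its field of definition. The space
$\Der_k(k(C),K)$ has dimension $\dim C$, and its elements are determined by their values on the
$u_{ij}$ with $j<\ell$. They extend to $K$ with arbitrary values on the other $u_{ij}$. Hence
\[
T:=\{\partial u\mid\partial\in\Der_k(K)\}\subset K[[t]]^N
\]
is a $K$-subspace of codimension $\codim C$ containing $t^\ell K[[t]]^N$.

It follows that $\alpha$ is dominant. Indeed, suppose that $g\in\cO_{U,\alpha(0)}$ vanishes on
$\alpha$. Differentiating, and using $t^\ell K[[t]]^N\subset T$, we see that each
$\partial g/\partial x_i$ vanishes on $\alpha$. Then so do all higher derivatives, and $g=0$.

Let $\eta\in\pi^{-1}(x)$ be the center of $\alpha$. By Lemma \ref{lem:adj}(3) and the hypothesis,
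$\eta\in W$. Take adapted coordinates $y_i$ at $\eta$, and put $L:=\diag(y_i(\alpha))^{-1}M$ with
$M$ as in Lemma \ref{lem:jac}. The entries of $L\,\partial u$ are the series
$\partial(y_i(\alpha))/y_i(\alpha)$, which lie in $K[[t]]$. Thus $T$ is contained in
$\{v\in K[[t]]^N\mid Lv\in K[[t]]^N\}$. By the Smith normal form of $L$, the latter space has
codimension at least $-\ord_t\det L$. Therefore
\[
\codim C\ge-\ord_t\det L=\sum_{i=1}^N\ord_\alpha y_i+\ord_\alpha K_{B/V}-\age(\gamma).
\]
For $i\le n:=\codim\eta$ we have $\ord_\alpha y_i\ge1$, and $\delta_i\le1$ by
Lemma \ref{lem:adj}(2). So
\[
\mld_x(X,\fa)\le\mu(\eta)\le\sum_{i\le n}(1-\delta_i)\ord_\alpha y_i
\le\sum_{i=1}^N\ord_\alpha y_i+\ord_\alpha K_{B/V}-\ord_\alpha(f\fb).
\]
The two displayed inequalities give the assertion.
\end{proof}

The second estimate produces a family of small codimension, together with the arc $\beta$.

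\begin{prop}\label{prop:family}
Let $y_1,\dots,y_N$ be adapted coordinates at a closed point $p\in B$, and let
$m_1,\dots,m_N\ge0$ and $\ell\ge1$ be integers. There exist an element $\gamma\in G$ fixing a
point $o$ over $\pi(p)$, and $\gamma$-arcs $\alpha$ and $\beta$ whose lifts to $B$ factor
through $\Spec\cO_{B,p}$, with the following properties.
\begin{enumerate}
\item $\ord_\alpha y_i=m_i$ and $\ord_\beta y_i=m_i+d$ for all $i$.
\item The closure $C\subset J_\ell$ of the $\ell$-jet of $\alpha$ contains the $\ell$-jet of $\beta$.
\item $\codim C+\age(\gamma)-\ord_\alpha(f\fb)\le\sum_i(1-\delta_i)m_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $\widehat{\cO}_{B,p}=k[[y]]$ in $k[[z]]$ by $y_i=z_i^d$. Abhyankar's lemma says that the
fundamental group of $\Spec k[[y]][1/y_1\cdots y_N]$ is $\widehat{\mathbb{Z}}^N$, realized by
taking roots of the $y_i$ \cite[XIII, 5.3]{SGA1}. Hence the $G$-torsor given by $q$ becomes
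trivial over $k[[z]][1/z_1\cdots z_N]$. As $q$ is finite and $k[[z]]$ is normal, the morphism
$\Spec k[[z]]\to V$ lifts to $\varphi\colon\Spec k[[z]]\to A$. Two lifts differ by an element of
$G$, so
\[
\varphi(\xi^{m_1}z_1,\dots,\xi^{m_N}z_N)=\gamma\varphi(z_1,\dots,z_N)
\]
for some $\gamma\in G$. This element fixes $o:=\varphi(0)$.

Let $R:=k[[b_{ij}\mid 1\le i\le N,\ 0\le j<\ell]]$, and let $K$ be its fraction field.
Substitute into $\varphi$ the elements
\[
z_i=s^{m_i}w_i,\qquad w_i:=t+\sum_{j<\ell}b_{ij}t^j,
\]
of the maximal ideal of $R[[s]]$. This gives an equivariant morphism $\Spec R[[s]]\to U$. Let
$\alpha$ be the resulting $\gamma$-arc over $K$, and let $\beta$ be the $\gamma$-arc over $k$
obtained by setting all $b_{ij}=0$. We have $y_i(\alpha)=t^{m_i}w_i^d$, where $w_i$ is a unit of
$K[[t]]$, and $y_i(\beta)=t^{m_i+d}$. This proves (1). The two $\ell$-jets are the images of the
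generic and the closed point under a morphism $\Spec R\to J_\ell$, which proves (2).

By Lemma \ref{lem:jac}, every $\partial\in\Der_k(K)$ satisfies $\partial u=P\,\partial w$, where
\[
P:=M^{-1}\diag(d\cdot t^{m_i}w_i^{d-1}),\qquad
\ord_t\det P=\sum_i m_i+\ord_\alpha K_{B/V}-\age(\gamma).
\]
The columns of $P$ are the vectors $\partial u/\partial b_{i0}$, so its entries lie in $K[[t]]$.
As $\partial$ runs over the $K$-span of the $\partial/\partial b_{ij}$, the vector $\partial w$
runs over all of $(K[t]/t^\ell)^N$. The vectors $\partial u\bmod t^\ell$ then fill the image of
$P\bmod t^\ell$, which has dimension at least $N\ell-\ord_t\det P$. These vectors depend only on
the restriction of $\partial$ to $k(C)\subset K$, and $\Der_k(k(C),K)$ has dimension $\dim C$.
Hence $\codim C\le\ord_t\det P$. This is (3), because
$\ord_\alpha(f\fb)-\ord_\alpha K_{B/V}=\ord_\alpha\Delta=\sum\delta_im_i$.
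\end{proof}

\section{LSC conjecture for hyperquotient singularities}\label{section:LSC}

We now combine the two estimates.

\begin{prop}\label{prop:key}
Suppose that $(X,\fa)$ is lc. For every stratum $S\subset W$ of $D$ and every closed point
$x\in\pi(S)$, we have
\[
\mld_x(X,\fa)\le\mu(S)+\dim\pi(S).
\]
\end{prop}

\begin{proof}
Choose a closed point $p\in S$ over $x$, and adapted coordinates at $p$ such that
$H_j=\{y_j=0\}$ for $j\le c$ and $S=\{y_1=\dots=y_n=0\}$. Fix an integer
$m>\nu(d+1)\mult_p(\pi^*h)$. Apply Proposition \ref{prop:family} with
\[
m_i:=\begin{cases} m & (i\le c),\\ 1 & (c<i\le n),\\ 0 & (i>n).\end{cases}
\]
Since $\delta_1=\dots=\delta_c=1$, we have $\sum(1-\delta_i)m_i=\mu(S)$.
At $p$, the ideals $(h)$, $(f_j)$, and $\fb_i$ are generated by monomials in $y$. So their orders
along $\alpha$ and $\beta$ are finite and do not depend on $\ell$, and we take $\ell$ larger than
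all of them. The monomial for $h$ does not involve $y_1,\dots,y_c$, so that
\[
\nu\ord_\beta h\le\nu(d+1)\mult_p(\pi^*h)<m.
\]

The center of $\alpha$ lies on $S$ and the center of $\beta$ is $p$. Hence $\rho(C)\subset\pi(S)$,
and the $\ell$-jet of $\beta$ lies in the fiber $C\cap\rho^{-1}(x)$. Let $C'$ be an irreducible
component of this fiber containing it. Then
\[
\codim C'\le\codim C+\dim\pi(S).
\]
The $\ell$-jet of $\alpha$ specializes to the generic point of $C'$, which specializes to the
$\ell$-jet of $\beta$. By \eqref{eq:sp}, we get $\ord_{C'}(f\fb)\ge\ord_\alpha(f\fb)$ and
\[
\ord_{C'}f_j\ge\ord_\alpha f_j\ge m>\nu\ord_\beta h\ge\nu\ord_{C'}h.
\]
So Proposition \ref{prop:upper} applies to $C'$. Together with Proposition \ref{prop:family}(3),
it gives
\[
\mld_x(X,\fa)\le\codim C+\dim\pi(S)+\age(\gamma)-\ord_\alpha(f\fb)\le\mu(S)+\dim\pi(S).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:LSC}
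Let a finite group $G$ act on a smooth variety $A$. Let $X\subset A/G$ be a normal subvariety of
codimension $c$ whose ideal is locally generated by $c$ elements, and let $\fa$ be an
$\mathbb{R}$-ideal sheaf on $X$. Then $x\mapsto\mld_x(X,\fa)$ is lower semi-continuous on the
closed points of $X$.
\end{thm}

\begin{proof}
We may assume that $\dim X\ge1$ and that the action is faithful. The assertion is \'etale local,
so near the image of a closed point $o\in A$ we may replace $G$ by the stabilizer of $o$. Let
$G'$ be the subgroup generated by the pseudo-reflections at $o$. Near the image of $o$, the
quotient $A/G'$ is smooth by the Chevalley--Shephard--Todd theorem, and $G/G'$ acts on it freely
in codimension one. After replacing $(A,G)$ by $(A/G',G/G')$ and shrinking, we are in
Setup \ref{setup}. We may also assume that $(X,\fa)$ is lc, because the function equals $-\infty$
on the closed non-lc locus.

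Fix $\lambda\in\mathbb{R}$, and let $\Sigma$ be the set of closed points with
$\mld_x(X,\fa)\le\lambda$. Let $Z$ be an irreducible component of the closure of $\Sigma$. We must
show that every closed point of $Z$ lies in $\Sigma$. Construct $\pi$ for this $Z$. Since
$\Sigma\cap Z$ is dense in $Z$, we can choose $x_0\in\Sigma\cap Z$ so general that every stratum
$S$ with $x_0\in\pi(S)\subset Z$ maps onto $Z$, with fiber over $x_0$ of codimension $\dim Z$ in $S$.

By Lemma \ref{lem:adj}(2), some $\eta\in W$ over $x_0$ has $\mu(\eta)\le\lambda$. Let $S$ be the
smallest stratum containing $\eta$. Then $S\subset W$. Moreover $\pi(S)\subset Z$, since either
$Z=X$ or $\pi^{-1}(Z)$ is a union of components of $D$. By the choice of $x_0$, we have
$\pi(S)=Z$ and $\codim_S\eta\ge\dim Z$. For every closed point $x\in Z$,
Proposition \ref{prop:key} now gives
\[
\mld_x(X,\fa)\le\mu(S)+\dim Z\le\mu(S)+\codim_S\eta=\mu(\eta)\le\lambda.\qedhere
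\]
\end{proof}

\section{Remarks on the PIA conjecture}\label{section:PIA}

In this section, we deduce the PIA criterion of \cite{NS26b} from Section \ref{section:arc}.
The scaling argument below is that of \cite{EMY03}. The use of a fixed point on a birational
model, and the reduction to cyclic groups, are taken from \cite{NS26b}.

In Setup \ref{setup}, suppose that $G$ fixes a closed point $o$ with $x:=q(o)\in X$. The complete
intersection $Y:=q^{-1}(X)$ is \'etale over $X_{\rm reg}$. So it is normal, and $G$ acts on it
freely in codimension one. It is irreducible because each of its components contains $o$. As in
\cite{NS26b}, let $\NVF(Y,o)$ be the set of those $\gamma\in G$ which fix pointwise a prime
divisor over $o$ on some normal $\gamma$-equivariant proper birational model of $Y$. This set is
closed under taking powers. We keep the names $o$ and $\fa$ on the quotients of $Y$.

\begin{thm}\label{thm:PIA}
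We have $\mld_x(V,f\fb)\le\mld_x(X,\fa)$, with equality if $\NVF(Y,o)=G$.
\end{thm}

\begin{proof}
Take $Z=\{x\}$. If $(X,\fa)$ is not lc at $x$, both sides are $-\infty$ by Lemma \ref{lem:adj}(1).
Otherwise we may assume that $(X,\fa)$ is lc, and the inequality follows from Lemma \ref{lem:adj}(2).

Suppose that $\NVF(Y,o)=G$, and let $E$ be a divisor over $V$ with center $x$. Apply
Proposition \ref{prop:family} at a closed point of the center of $E$ on $B$, with
$m_i:=\ord_Ey_i$ and with $\ell$ larger than the orders of all $f_j$ and $\fb_i$ along $\alpha$.
As $\pi^{-1}(x)$ is a union of components of $D$, we have $\rho(C)=\{x\}$. By \eqref{eq:snc},
\[
\codim C+\age(\gamma)-\ord_\alpha(f\fb)\le a_E(V,f\fb).
\]
Let $C_1$ be the closure of the orbit of $C$ under $s\mapsto\lambda s$, $\lambda\in k^*$. It is
irreducible, lies over $x$, and contains the constant jet at $o$. On $C_1$, the orders of the
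$f_j$ and $\fb_i$ are at least their orders along $\alpha$.

Some equivariant model of $Y$ has a smooth $\gamma$-fixed closed point over $o$. Take local
parameters $v_i$ there with $\gamma^*v_i=\xi^{\epsilon_i}v_i$ and $\epsilon_i\ge0$. Setting
$v_i=\lambda_is^{\epsilon_i}t^\ell$ for general $\lambda_i\in k$ gives a $\gamma$-arc $\beta'$ in
$Y$ with $h(\beta')\ne0$, whose $\ell$-jet is the constant jet at $o$.

Fix an integer $m>\nu\ord_{\beta'}h$. On the inverse image of $C_1$ in $J_{\ell+m}$, the
conditions $\ord f_j\ge\ord_\alpha f_j+m$ amount to $cm$ equations, and $\beta'$ satisfies them.
Let $C'$ be a component of their zero set containing the jet of $\beta'$. Then
\[
\codim C'\le\codim C+cm,\qquad
\ord_{C'}(f\fb)\ge\ord_\alpha(f\fb)+cm,\qquad
\ord_{C'}h\le\ord_{\beta'}h.
\]
Proposition \ref{prop:upper} applies to $C'$ and gives $\mld_x(X,\fa)\le a_E(V,f\fb)$.
\end{proof}

\begin{cor}
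Suppose that $\dim X\ge2$. Let $X_1\subset X$ be a normal prime Cartier divisor through $x$, with
local equation $g$, not contained in the cosupport of $\fa$. Put $Y_1:=q^{-1}(X_1)$ and
$\lambda_\gamma:=\mld_o(Y/\langle\gamma\rangle,g\fa)$. Then
$\mld_x(X,g\fa)=\mld_x(X_1,\fa\cO_{X_1})$ if and only if $\min_{\gamma\in G}\lambda_\gamma$ is
attained on $\NVF(Y_1,o)$.
\end{cor}

\begin{proof}
The inertia group $I_E$ of a divisor $E$ over $Y$ with center $o$ is cyclic and contained in
$\NVF(Y,o)$. For a subgroup $H\subset G$, the induced divisor over $Y/H$ has log discrepancy
equal to that of $E$ divided by $|I_E\cap H|$ \cite[2.42]{Kol13}. Every divisor over $Y/H$ with
center $o$ arises in this way. The same holds for $Y_1$. Hence
\[
\mld_x(X,g\fa)=\min_{\gamma\in G}\lambda_\gamma,\qquad
\mld_x(X_1,\fa\cO_{X_1})=\min_{\gamma\in\NVF(Y_1,o)}\mld_o(Y_1/\langle\gamma\rangle,\fa).
\]
Lift $g$ to $V$. For $\gamma\in\NVF(Y_1,o)$ we have
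\[
\mld_o(A/\langle\gamma\rangle,fg\fb)\le\lambda_\gamma
\le\mld_o(Y_1/\langle\gamma\rangle,\fa)=\mld_o(A/\langle\gamma\rangle,fg\fb).
\]
The first and last relations are Theorem \ref{thm:PIA} for the group $\langle\gamma\rangle$. The
middle one is the easy direction of adjunction, valid for any normal Cartier divisor
\cite[17.2]{Kol92}. So the second minimum above equals
$\min_{\gamma\in\NVF(Y_1,o)}\lambda_\gamma$, and the assertion follows.
\end{proof}

\begin{thebibliography}{EMY03}

\bibitem[Amb99]{Amb99} F.~Ambro, \emph{On minimal log discrepancies},
Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[dFD20]{dFD20} T.~de Fernex and R.~Docampo, \emph{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[DL02]{DL02} J.~Denef and F.~Loeser, \emph{Motivic integration, quotient singularities
and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

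\bibitem[ELM04]{ELM04} L.~Ein, R.~Lazarsfeld, and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc
spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Inversion of adjunction for local
complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, \emph{Jet schemes, log
discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[GNS26]{GNS26} Y.~Gongyo, Y.~Nakamura, and K.~Shibata, \emph{Lower semi-continuity of
minimal log discrepancies implies precise inversion of adjunction for dlt pairs},
arXiv:2612.20564.

\bibitem[Kol92]{Kol92} J.~Koll\'ar (ed.), \emph{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program},
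Cambridge Tracts in Math., vol.~200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Lan26]{Lan26} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and
bounded}, arXiv:2611.30971.

\bibitem[Liu26]{Liu26} J.~Liu, \emph{Lower semicontinuity of minimal log discrepancies},
preprint, December 2026, as cited in \cite{GNS26}.

\bibitem[Nak16]{Nak16} Y.~Nakamura, \emph{On semi-continuity problems for minimal log
discrepancies}, J. Reine Angew. Math. \textbf{711} (2016), 167--187.

\bibitem[NS22]{NS22} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient
singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient
singularities II: non-linear actions}, Algebr. Geom. \textbf{12} (2025), 443--496.

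\bibitem[NS26a]{NS26a} Y.~Nakamura and K.~Shibata, \emph{A counterexample to the PIA conjecture
for minimal log discrepancies}, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[NS26b]{NS26b} Y.~Nakamura and K.~Shibata, \emph{A characterization of virtually free
actions via arc spaces and its application to the lower semi-continuity conjecture},
arXiv:2606.24592.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)},
Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem[Sho04]{Sho04} V.~V.~Shokurov, \emph{Letters of a bi-rationalist. V. Minimal log
discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Yas04]{Yas04} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology},
Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}
\end{document}
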